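\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mN}{\mathbf{N}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\qq}{\boldsymbol{q}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\rrho}{\boldsymbol{\rho}}

\title{Random Terminals on Directed Graphs:\\
Sparse Arborescence Counting and Sampling in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

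\begin{document}
\maketitle

\begin{abstract}
We approximate the weighted number of arborescences of a directed graph with $n$ vertices and $m$ arcs to within a factor $e^{\pm\eps}$ in $\Ot(mn^{1/3}\eps^{-2/3})$ time. We also draw a random arborescence in $\Ot(m\sqrt n)$ expected time. As with directed Laplacian solvers, these bounds hide a polylogarithmic dependence on the hitting time of the root. In particular, the Eulerian circuits of any sparse directed graph can be counted to constant relative error in $\Ot(n^{4/3})$ time. The best earlier bound that we know of is quadratic.

The algorithms build on the treatment of random walks in the maxflow algorithm of [Gao-Liu-Peng FOCS~'21]. There, random terminals keep walks local, small linear systems simulate them, and sketches identify the few quantities that need attention. We show that these tools control Laplacian determinants without any assumption of symmetry.
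\end{abstract}

\tableofcontents

\section{Introduction}

An \emph{arborescence} of a directed graph $G$ with root $r$ selects one outgoing arc at each other vertex so that every vertex has a path to $r$. Its weight is the product of its arc weights, and $Z(G)$ denotes the total weight of all arborescences. This number is the determinant of the grounded directed Laplacian \cite{Tut48}, and it determines the number of Eulerian circuits when $G$ is Eulerian \cite{AB51}. Our main result is a subquadratic algorithm for approximating it on sparse graphs.

Throughout, $G$ has $n$ non-root vertices and $m$ arcs with positive weights. The input includes an upper bound $\tau$ on the expected time that a random walk needs to reach $r$ from its worst starting vertex. The notation $\Ot(\cdot)$ hides factors polylogarithmic in $m\tau/\eps$.

\begin{theorem}\label{thm:count}
Given $G$, $r$, $\tau$ and $\eps\in(0,1)$, one can compute $\ln Z(G)$ to within $\pm\eps$, with high probability, in $\Ot(mn^{1/3}\eps^{-2/3})$ time.
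\end{theorem}

Linear systems in directed Laplacians can be solved in $\Ot(m)$ time \cite{CKP16,CKK18}. For their determinants, the best bounds that we know of are $\Ot(mn)$, by solving one system per pivot, and $O(n^\omega)$, by fast matrix multiplication. The quadratic barrier has been broken for undirected graphs \cite{CGP18,LPY25,LY26}, but those algorithms work with effective resistances and symmetric matrices.

The same view of random walks gives a sampler.

\begin{theorem}\label{thm:sample}
Given $G$, $r$, $\tau$ and $\eps\in(0,1)$, one can output an arborescence in $\Ot(m\sqrt n)$ expected time whose distribution is within total variation distance $\eps$ of the distribution proportional to weight.
\end{theorem}

In an arbitrary directed graph $\tau$ can be exponential in $n$, and then these theorems give no improvement. For Eulerian graphs with polynomially bounded weights, $\tau$ is polynomial. We record two consequences.

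\begin{corollary}\label{cor:apps}
\leavevmode
\begin{enumerate}
\item For every connected Eulerian directed multigraph, the number of Eulerian circuits can be approximated to within $e^{\pm\eps}$ in $\Ot(mn^{1/3}\eps^{-2/3})$ time. An $\eps$-nearly uniform circuit can be drawn in $\Ot(m\sqrt n)$ expected time. Here $\Ot$ hides only factors polylogarithmic in $m/\eps$.
\item Let $\mM$ be a real $n\times n$ matrix with $m$ nonzeros, a nonzero diagonal, and $\sum_{j\ne i}|\mM_{ij}|\le(1-1/\tau)|\mM_{ii}|$ for all $i$. Then $\det\mM$ can be approximated to within $e^{\pm\eps}$ in $\Ot(mn^{1/3}\eps^{-2/3})$ time. No symmetry or sign pattern is required.
\end{enumerate}
\end{corollary}

\subsection{Key Algorithmic Pieces}

Our starting point is the \textsc{Locator} of Gao, Liu and Peng \cite{GLP21}, which builds on \cite{DGGP19}. It chooses random \emph{terminals}, so that a walk visits few distinct vertices before it stops. It simulates a walk one new vertex at a time, using small linear systems. It passes a heavy hitter sketch through the harmonic extension from the terminals. Finally, it computes the bulk of each quantity exactly and samples only a correction. We adapt each of these steps to determinants.

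\paragraph{Locating the vertices that matter to a pivot.}
Eliminating the vertices in random order gives every pivot a random terminal set. The pivot at $u$ depends mostly on the vertices from which a walk reaches $u$ before the terminals with probability at least $\theta$. We find these vertices for all pivots at once with $\Ot(1/\theta)$ global solves.

\paragraph{Corrections with small second moment.}
Solving on those vertices alone gives the pivot up to a factor $1+O(\theta)$. We estimate this factor with one local walk. The estimate has second moment $O(\theta^2)$, whereas testing whether the walk returns to $u$ would give only $O(\theta)$.

\paragraph{Batching loop-erased walks.}
For sampling, we alternate local exploration with a few global solves, much as \cite{GLP21} alternates local steps with recentering. The global solves skip the large loops in Wilson's algorithm. We show that the erased loops have total size $O(n\log\tau)$ in expectation when each is measured by its number of distinct vertices, and this pays for all rounds.

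\subsection{Heuristic Runtime Calculation}

This subsection only explains the exponents; the proofs come later. Suppose that all out-degrees are $\Delta=m/n$.

Locating vertices and solving locally costs about $m/\theta$. There are $n$ corrections of size $O(\theta)$, so about $(n\theta/\eps)^2$ samples give their sum to within $\eps$. A walk facing $k$ terminals sees about $n/k$ distinct vertices and costs about $\Delta(n/k)^2$ to simulate. If we select that pivot with probability proportional to $k$, a sample costs $\Ot(\Delta)$ on average and the variance grows by only a logarithm. The total is
\[
m/\theta+mn\theta^2/\eps^2,
\]
which is $mn^{1/3}\eps^{-2/3}$ at $\theta=(\eps^2/n)^{1/3}$.

A round of the sampler that explores $K$ vertices costs about $m+\Delta K^2$. There are $\Ot(n/K)$ such rounds, and $K=\sqrt n$ gives $m\sqrt n$.

\subsection{Related Work and Discussion}

\paragraph{Counting spanning trees.}
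For undirected graphs, Durfee, Peebles, Peng and Rao gave an $\Ot(n^2\eps^{-2})$ time algorithm \cite{DPPR17}. Chu et al.\ obtained $m^{1+o(1)}+n^{15/8+o(1)}\eps^{-7/4}$ \cite{CGP18}, and Liu, Peng and Yang obtained $\Ot(m^{3/2}/\eps)$ \cite{LPY25}. For constant $\eps$, Li and Yang recently reached $m+n^{3/2}$ up to lower order factors \cite{LY26}, which had been known for expanders \cite{LS23}. Undirected graphs are the special case of Theorem~\ref{thm:count} with symmetric weights. Our subject is the directed case.

\paragraph{Sampling trees and circuits.}
Undirected spanning trees can be sampled in nearly linear time \cite{ALO21}. That result followed work on shortcutting random walks with Laplacian solvers \cite{KM09,Sch18}, an idea that we also use. For arborescences, the classical methods take $O(n^\omega)$ time \cite{CMN96} or time governed by hitting times \cite{Wil96}, which can be quadratic even on sparse Eulerian graphs. Anari \cite{Ana26} samples Eulerian circuits, and hence arborescences of unweighted Eulerian graphs, in $\Ot(m^{3/2})$ time. Theorem~\ref{thm:sample} matches that bound when $m=O(n)$ and improves it for denser graphs. It also allows weights and non-Eulerian graphs.

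\paragraph{Other ideas that we use.}
Approximating each pivot on a small neighborhood is a known method for positive definite matrices \cite{Reu02}. Combining a backward local computation with a forward walk comes from bidirectional PageRank estimation \cite{LBG16}. We decode heavy hitters bit by bit as in \cite{CM05}. The description of loop-erased walks by conditioned walks is due to Lawler \cite{Law87}. Lemma~\ref{lem:loops} is a consequence of the standard law of the erased loops \cite{Wil96,LL10}, and we prove it in full.

\subsection{General Notation and Conventions}

Vectors are bold lower case letters, matrices are bold upper case letters, and $\ee_u$ is the indicator vector of $u$. We write $H_n=\sum_{k\le n}1/k$. High probability means probability at least $1-m^{-10}$. Running times count arithmetic operations, as in \cite{CKP16,CKK18}. A walk visits its starting vertex at time $0$.

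\subsection{Organization of Paper}

Section~\ref{sec:overview} outlines both algorithms, and Section~\ref{sec:prelim} collects the facts that they use. Section~\ref{sec:locator} builds the \textsc{Locator} and Section~\ref{sec:correct} builds the estimator for one pivot. Section~\ref{sec:count} combines them to prove Theorem~\ref{thm:count}. Section~\ref{sec:sample} proves Theorem~\ref{thm:sample}. Appendix~\ref{app:proofs} treats degree reduction, solver errors and Corollary~\ref{cor:apps}.

\section{Overview of Approach}\label{sec:overview}

\subsection{Overview of Counting}

Order the vertices randomly as $u_1,\dots,u_n$, and regard $r,u_1,\dots,u_{k-1}$ as the terminals for $u_k$. Up to degree factors, $1/Z(G)$ is the product over $k$ of the expected number of visits to $u_k$ by a walk that starts there and stops at its terminals. We call these expectations the \emph{pivots}.

The first difficulty is that every pivot has its own terminal set. We handle together all pivots whose indices agree up to a factor of two. From any starting vertex, a walk meets only $O(\log n)$ vertices of such a group, in expectation, before it reaches an earlier group. A sparse random subset of the group can therefore be probed with little interference among its members.

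The second difficulty is variance. Let $S$ be the set found for $u$. The error from restricting to $S$ comes from walks that leave $S$ and later return to $u$. Rather than wait for this rare event, we pay the walk a reward at each visit to a vertex outside $S$. The reward is the probability that it now steps into $S$ and reaches $u$ without leaving $S$ again. The expected future reward is $O(\theta)$ from every position, and this uniform bound controls the second moment.

\subsection{Overview of Sampling}

Wilson's algorithm adds loop-erased walks to a growing tree. We follow a walk until it has seen $K$ distinct vertices and compute its current loop erasure. The rest of the walk may erase part of this path. A binary search with global solves samples how much survives. We then jump to the last visit to the end of the surviving part, and continue with a walk conditioned to avoid that part.

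A round may fix only one arc. In that case, however, it has skipped a loop with many distinct vertices, and Lemma~\ref{lem:loops} shows that such loops are few.

\section{Preliminaries: Arborescences and Random Walks}\label{sec:prelim}

\subsection{Arborescences}

Let the vertex set be $V\cup\{r\}$ with $|V|=n\ge2$. We discard self-loops and arcs leaving $r$, and we merge parallel arcs. Every vertex can reach $r$, so $m\ge n$. Let $d_u$ be the total weight leaving $u$, and let $\mP(u,v)=w_{uv}/d_u$ be the transition probabilities. The \emph{weight of a walk} is the product of its transition probabilities.

For $A\subseteq V$, let $\mP_A$ be the principal submatrix of $\mP$ on $A$, and define
\[
\mN_A=(\mI-\mP_A)^{-1}=\sum_{t\ge0}\mP_A^t,\qquad \Gamma(A)=\det(\mI-\mP_A),\qquad\Gamma(\emptyset)=1.
\]
We extend $\mN_A$ by zero outside $A\times A$. The entry $\mN_A(x,y)$ is the total weight of the walks from $x$ to $y$ inside $A$. Equivalently, it is the expected number of visits to $y$ before leaving $A$. Every row of $\mN_A$ sums to at most $\tau$.

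The first item below is the directed matrix-tree theorem \cite{Tut48}, and the second is Cramer's rule. The other two follow by splitting a walk at its first visit to $u$ and at its last step, respectively.

\begin{fact}\label{fact:basic}
Let $x,u\in A\subseteq V$.
\begin{enumerate}
\item $Z(G)=\Gamma(V)\prod_{v\in V}d_v$.
\item $\mN_A(u,u)=\Gamma(A\setminus\{u\})/\Gamma(A)\ge1$.
\item $\mN_A(x,u)=\mN_A(u,u)\cdot\Pr_x[\text{visit $u$ before leaving $A$}]$.
\item A walk from $x$ first leaves $A$ by the arc $(z,y)$, where $z\in A$ and $y\notin A$, with probability $\mN_A(x,z)\mP(z,y)$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:degree}
In proving Theorems~\ref{thm:count} and~\ref{thm:sample}, we may assume that every out-degree is at most $\Delta$, where $\Delta n=O(m)$.
\end{lemma}

The proof is in Appendix~\ref{app:degree}. We make this assumption from now on.

\subsection{Directed Laplacian Solvers}

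The Eulerian solver of \cite{CKK18}, with the reductions of \cite{CKP16}, solves row or column diagonally dominant systems. Its time is the number of nonzeros times a polylogarithm of the dimension, the condition number and the inverse error. The matrix $\mI-\mP_A$ is row diagonally dominant and has condition number $(n\tau)^{O(1)}$. We therefore have the following statement, in which the failure probability is reduced by checking the residual and repeating.

\begin{theorem}[\cite{CKP16,CKK18}]\label{thm:solver}
Given $A\subseteq V$, a vector $\zz\in[-1,1]^A$ and $\delta\in(0,1/2)$, one can compute $\mN_A\zz$ or $\zz^\top\mN_A$ to within $\delta$ in every entry, with probability at least $1-\delta$, in $O(\Delta|A|\log^{O(1)}(n\tau/\delta))$ time.
\end{theorem}

We call this a \emph{solve on $A$}. We always take $\delta=(\eps/(m\tau))^c$ for a large constant $c$, so a solve costs $\Ot(\Delta|A|)$. The main text analyzes exact solves, and Appendix~\ref{app:precision} accounts for the errors.

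\section{Locator for Vertices Likely to Reach a Pivot}\label{sec:locator}

Let $u_1,\dots,u_n$ be a uniformly random ordering of $V$. Define
\[
A_k=\{u_k,\dots,u_n\},\qquad h_k(x)=\Pr_x[\text{visit $u_k$ before leaving $A_k$}]\quad(x\in A_k).
\]

\begin{theorem}\label{thm:locator}
For $\theta\in(0,1/2]$, the procedure \textsc{Locate} runs in $\Ot(m/\theta)$ time and returns sets $S_k$ with $u_k\in S_k\subseteq A_k$ and $\sum_k|S_k|=\Ot(n/\theta)$. With probability at least $0.98$ over the ordering and its own choices,
\begin{equation}\label{eq:light}
h_k(x)<\theta\qquad\text{for all $k$ and all $x\in A_k\setminus S_k$.}
\end{equation}
\end{theorem}

For each $j\ge0$ with $2^j<n$, let
\[
B_j=\{r,u_1,\dots,u_{2^j}\},\qquad F_j=\{u_k:2^j<k\le\min(2^{j+1},n)\}.
\]
Let $a_j(x)$ be the expected number of distinct vertices of $F_j$ that a walk from $x$ visits before it reaches $B_j$. Set $t=\lceil\log_2(100n^3)\rceil$ and $\lambda=t+1$.

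\begin{lemma}\label{lem:few}
With probability at least $0.99$ over the ordering, $a_j(x)\le\lambda$ for all $j$ and $x$.
\end{lemma}

\begin{proof}
Fix $j$, $x$ and a trajectory from $x$ to $r$. The trajectory is independent of the ordering. Condition on the set $Y=(B_j\cup F_j)\setminus\{r\}$. Then $F_j$ is a uniformly random subset of $Y$ of a fixed size at most $|Y|/2$. For the trajectory to visit $t$ vertices of $F_j$ before $B_j$, its first $t$ distinct vertices in $Y$ must all lie in $F_j$. This has probability at most $2^{-t}$.

Now let $\pi_j(x)$ be the probability of that event over the walk, given the ordering. We have shown that $\E\pi_j(x)\le2^{-t}$, so $\Pr[\pi_j(x)>1/n]\le1/(100n^2)$. There are at most $n^2$ pairs $(j,x)$. If none of them has $\pi_j(x)>1/n$, then $a_j(x)\le t+n\pi_j(x)\le\lambda$ for all of them.
\end{proof}

\paragraph{Procedure \textsc{Locate}$(\theta)$.}
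Set $p=\theta/(16\lambda)$, $S_1=V$, and $S_k=\{u_k\}$ for $k\ge2$. For each $j$, perform $R=\lceil2p^{-1}\ln(100n^2)\rceil$ independent trials as follows.
\begin{enumerate}
\item Form $T\subseteq F_j$ by including each vertex independently with probability $p$.
\item For each bit position $i\le\log_2n$ and each $x\in V$, compute the probability $\ff_i(x)$ that a walk from $x$ first meets $T\cup B_j$ at a vertex $u_k\in T$ such that bit $i$ of $k$ is $1$.
\item For each $x$, let $k(x)$ be the integer whose bit $i$ is $1$ exactly when $\ff_i(x)\ge\theta/2$. If $k(x)$ is the index of a vertex of $F_j$ and $x\in A_{k(x)}$, add $x$ to $S_{k(x)}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:locator}]
\textbf{Correctness.} Assume the conclusion of Lemma~\ref{lem:few}. Fix $k\ge2$ and $x\in A_k$ with $h_k(x)\ge\theta$, and let $j$ satisfy $u_k\in F_j$. Consider one trial for $j$, conditioned on $u_k\in T$. Let $q$ be the probability that a walk from $x$ visits $T\setminus\{u_k\}$ before $B_j$. A union bound over the distinct vertices visited gives $\E q\le p\,a_j(x)\le\theta/16$. Hence $q\le\theta/8$ with probability at least $1/2$.

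Suppose that $q\le\theta/8$. Since $B_j$ is disjoint from $A_k$, the walk first meets $T\cup B_j$ at $u_k$ with probability at least $h_k(x)-q\ge7\theta/8$. It first meets this set at another vertex of $T$ with probability at most $\theta/8$. So $\ff_i(x)\ge7\theta/8$ if bit $i$ of $k$ is $1$, and $\ff_i(x)\le\theta/8$ otherwise. Thus $k(x)=k$, even if each $\ff_i(x)$ is computed with error $\theta/8$.

Each trial therefore adds $x$ to $S_k$ with probability at least $p/2$, and all $R$ trials fail with probability at most $1/(100n^2)$. A union bound over the pairs $(k,x)$ proves \eqref{eq:light} with the stated probability.

\textbf{Runtime.} On $T\cup B_j$, the vector $\ff_i$ is a known indicator. On $A=V\setminus(T\cup B_j)$, it equals $\mN_A\zz$, where $\zz(x)=\sum_{y\in T}\mP(x,y)\ff_i(y)\in[0,1]$. So a trial uses $O(\log n)$ solves and adds at most $n$ elements to the sets. There are $\Ot(1/\theta)$ trials in total.
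\end{proof}

\section{Correcting a Local Pivot with One Walk}\label{sec:correct}

This section treats a single pivot.

\begin{theorem}\label{thm:correct}
Let $u\in S\subseteq A\subseteq V$, and define $y$ by $\mN_A(u,u)=(1+y)\mN_S(u,u)$. After one solve on $S$, each call to \textsc{Correct} returns an independent sample of a random variable $X\ge0$ with $\E X=y$. A call takes $\Ot(\Delta J^2)$ time, where $J$ is distributed as the number of distinct vertices that a walk from $u$ visits before leaving $A$.

Suppose also that from every $x\in A\setminus S$, a walk visits $u$ before leaving $A$ with probability at most $\theta\le1/2$. Then $y\le2\theta$ and $\E X^2\le8\theta^2$.
\end{theorem}

The solve on $S$ gives $\qq=\mN_S\ee_u/\mN_S(u,u)$, which is zero outside $S$. Define the \emph{reward} $\rrho\ge0$ on $A$ by
\[
\rrho(x)=\begin{cases}\sum_{z\in S}\mP(x,z)\qq(z)&\text{if }x\in A\setminus S,\\0&\text{if }x\in S.\end{cases}
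\]
Any one entry of $\rrho$ can be evaluated in $\Ot(\Delta)$ time. Let $\bb=\mN_A\rrho$, extended by zero outside $A$. Thus $\bb(x)$ is the expected total reward of a walk from $x$.

\begin{lemma}\label{lem:reward}
We have $\bb(u)=y$. Under the additional hypothesis of Theorem~\ref{thm:correct}, $0\le\bb(x)\le2\theta$ for all $x$.
\end{lemma}

\begin{proof}
Checking the coordinates in $S$ and in $A\setminus S$ separately gives $(\mI-\mP_A)\qq=\ee_u/\mN_S(u,u)-\rrho$. Multiplying by $\mN_A$ yields
\[
\bb=\mN_A\ee_u/\mN_S(u,u)-\qq.
\]
Since $\qq(u)=1$, this gives $\bb(u)=y$. For $x\in A\setminus S$ we have $\qq(x)=0$, so Fact~\ref{fact:basic}(3) gives $\bb(x)\le\theta(1+y)$. For $x\in S$, no reward is collected before the walk leaves $S$. Hence $\bb(x)$ is the expectation of $\bb$ at the first vertex outside $S$, and it obeys the same bound. Taking $x=u$ shows that $y\le\theta(1+y)$. Therefore $\theta(1+y)\le\theta/(1-\theta)\le2\theta$.
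\end{proof}

A walk may take many steps among few vertices. As in \cite{GLP21}, we jump from one new vertex to the next. We replace the reward between jumps by its expectation.

\paragraph{Procedure \textsc{Correct}$(u,S,A)$.}
Set $x_1=u$. For $i=1,2,\dots$, as long as $x_i\in A$, do the following.
\begin{enumerate}
\item Let $U_i=\{x_1,\dots,x_i\}$, and compute the row $\mN_{U_i}(x_i,\cdot)$.
\item Set $\alpha_i=\sum_{z\in U_i}\mN_{U_i}(x_i,z)\rrho(z)$.
\item Choose $x_{i+1}=x\notin U_i$ with probability $\sum_{z\in U_i}\mN_{U_i}(x_i,z)\mP(z,x)$.
\end{enumerate}
Return $X=\sum_{i=1}^J\alpha_i$, where $J$ is the number of iterations.

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
\textbf{Correctness.} By Fact~\ref{fact:basic}(4), the $x_i$ are distributed as the distinct vertices of a walk from $u$, in order of first visit. Let $\mathcal F_i$ denote the history $x_1,\dots,x_i$, which determines $\alpha_i$. Restrict the equation $(\mI-\mP_A)\bb=\rrho$ to the rows in $U_i$, and multiply by $\mN_{U_i}(x_i,\cdot)$. For $i\le J$ this gives
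\[
\bb(x_i)=\alpha_i+\E[\bb(x_{i+1})\mid\mathcal F_i].
\]
The process ends within $|A|$ iterations, at a vertex where $\bb$ vanishes. Iterating the identity therefore gives $\E[\sum_{l\ge i}\alpha_l\mid\mathcal F_i]=\bb(x_i)$. In particular $\E X=\bb(u)=y$.

All $\alpha_i$ are nonnegative, so $X^2\le2\sum_i\alpha_i\sum_{l\ge i}\alpha_l$. Under the additional hypothesis, conditioning the $i$-th term on $\mathcal F_i$ and applying Lemma~\ref{lem:reward} gives
\[
\E X^2\le2\,\E\sum_{i\le J}\alpha_i\bb(x_i)\le4\theta\,\E X\le8\theta^2.
\]

\textbf{Runtime.} Iteration $i$ makes one solve on $U_i$ and scans the arcs leaving its vertices. This takes $\Ot(\Delta i)$ time.
\end{proof}

\section{Counting Arborescences with Corrected Pivots}\label{sec:count}

We now prove Theorem~\ref{thm:count}. By Fact~\ref{fact:basic}(1), it suffices to estimate $-\ln\Gamma(V)$. Let $y_k$ be the value of $y$ in Theorem~\ref{thm:correct} for $(u_k,S_k,A_k)$. Telescoping Fact~\ref{fact:basic}(2) gives
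\begin{equation}\label{eq:pivots}
-\ln\Gamma(V)=\sum_{k=1}^n\ln\mN_{A_k}(u_k,u_k)=\sum_{k=1}^n\ln\mN_{S_k}(u_k,u_k)+\sum_{k=1}^n\ln(1+y_k).
\end{equation}

\paragraph{Procedure \textsc{Count}$(\eps)$.}
Set $\theta=\frac13(\eps^2/n)^{1/3}$, $M=\lceil2400\,\theta^2n^2H_n/\eps^2\rceil$ and $p_k=2k/(n(n+1))$.
\begin{enumerate}
\item Draw the ordering and call \textsc{Locate}$(\theta)$.
\item For every $k$, compute $\mN_{S_k}\ee_{u_k}$ by one solve on $S_k$.
\item Repeat $M$ times independently: draw $k$ with probability $p_k$, obtain $X$ and $X'$ from two calls to \textsc{Correct}$(u_k,S_k,A_k)$, and record $W=X(1-X'/2)/p_k$.
\item Return $\sum_k\ln\mN_{S_k}(u_k,u_k)$ plus the average of the recorded values.
\end{enumerate}

The next lemma is where the random terminals keep the walks short.

\begin{lemma}\label{lem:short}
Let $J_k$ be the number of iterations of \textsc{Correct}$(u_k,S_k,A_k)$. Averaged over the ordering and the walk, $\E J_k^2=O(n^2/k^2)$.
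\end{lemma}

\begin{proof}
For $k=1$, use $J_1\le n$. For $k\ge2$, fix $u_k$ and a trajectory from $u_k$ to $r$. The set $\{u_1,\dots,u_{k-1}\}$ is uniform among the $(k-1)$-subsets of $V\setminus\{u_k\}$. If $J_k>i$, this set misses the first $i$ distinct vertices other than $u_k$ on the trajectory, and those vertices lie in $V$. So $\Pr[J_k>i]\le e^{-i(k-1)/n}$. Now use $\E J_k^2=\sum_{i\ge0}(2i+1)\Pr[J_k>i]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
\textbf{Correctness.} Fix an ordering and sets that satisfy \eqref{eq:light}. Then Theorem~\ref{thm:correct} applies in full to every pivot. Since $X$ and $X'$ are independent given $k$, we have $\E W=\sum_k(y_k-y_k^2/2)$. For $y\ge0$ we have $|\ln(1+y)-y+y^2/2|\le y^3/3$. Therefore
\[
\Big|\E W-\sum_k\ln(1+y_k)\Big|\le\frac{n(2\theta)^3}{3}=\frac{8\eps^2}{81}\le\frac{\eps}{10}.
\]
For each fixed $k$,
\[
\E\big[X^2(1-X'/2)^2\big]=\E X^2\cdot\big(1-y_k+\E X^2/4\big)\le8\theta^2(1+2\theta^2)\le12\theta^2.
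\]
Hence $\E W^2\le12\theta^2\sum_k1/p_k\le12\theta^2n^2H_n$. By Chebyshev's inequality, the average of $M$ samples is within $\eps/2$ of $\E W$ with probability at least $0.98$. In that case \eqref{eq:pivots} shows that the output has error at most $0.6\eps$.

\textbf{Runtime.} By Theorem~\ref{thm:locator}, Step 1 takes $\Ot(m/\theta)$ time, and Step 2 takes $\Ot(\Delta\sum_k|S_k|)=\Ot(m/\theta)$ time. By Lemma~\ref{lem:short}, one repetition of Step 3 has expected cost
\[
\Ot(\Delta)\sum_kp_k\frac{n^2}{k^2}\le\Ot(\Delta)\cdot2H_n=\Ot(\Delta).
\]
We have $m/\theta=O(mn^{1/3}\eps^{-2/3})$ and $M\Delta=\Ot(mn^{1/3}\eps^{-2/3})$, so the expected time is as claimed.

Stop a run if it exceeds $50$ times this bound, and let it return $0$. This happens with probability at most $0.02$. Inexact solves add at most $\eps/10$ to the error and $0.01$ to the failure probability (Lemma~\ref{lem:precision}). The logarithms can be evaluated with total error $\eps/10$. A run thus has error at most $\eps$ with probability at least $0.9$, and the median of $O(\log m)$ runs succeeds with high probability.
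\end{proof}

\section{Sampling Arborescences with Batched Walks}\label{sec:sample}

To form the \emph{loop erasure} of a finite walk, start at its first vertex. Until its final vertex is reached, follow the arc by which the walk left the current vertex for the last time.

\begin{theorem}[Wilson \cite{Wil96}]\label{thm:wilson}
Start with the tree $T=\{r\}$ and scan $V$ in a fixed order. From each vertex not in $T$, run a random walk until it reaches $T$, and add its loop erasure to $T$. The resulting arborescence is drawn with probability proportional to its weight.
\end{theorem}

We simulate this process without generating its walks in full.

\subsection{Size of the Erased Loops}

Every $v\in V$ joins $T$ on exactly one loop erasure. The \emph{loop at $v$} is the closed walk that starts one step after the last visit to the predecessor of $v$ on that path, and ends at the last visit to $v$. If $v$ has no predecessor, its loop starts at time $0$. These loops partition the time that each walk spends outside $T$. Let $\Lambda(v)$ be the vertex set of the loop at $v$.

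\begin{lemma}\label{lem:loops}
$\E\sum_{v\in V}|\Lambda(v)|\le n(1+\ln\tau)$.
\end{lemma}

\begin{proof}
Condition on the output. It determines the order $v_1,\dots,v_n$ in which the vertices join $T$, where each path is listed from its start. Put $V_i=\{v_i,\dots,v_n\}$. A run with this output consists of the $n$ tree arcs and, for each $i$, a closed walk at $v_i$ inside $V_i$. Every choice of these closed walks gives exactly one run, and the probability of that run is the product of all the weights. So the loop at $v_i$ is drawn with probability proportional to its weight, and the total weight is $\mN_{V_i}(v_i,v_i)$.

For $x\in V_{i+1}$, Fact~\ref{fact:basic}(2) now gives
\[
\Pr[x\notin\Lambda(v_i)]
=\frac{\mN_{V_i\setminus\{x\}}(v_i,v_i)}{\mN_{V_i}(v_i,v_i)}
=\frac{\Gamma(V_{i+1}\setminus\{x\})\,\Gamma(V_i)}{\Gamma(V_i\setminus\{x\})\,\Gamma(V_{i+1})}
=\frac{\mN_{V_{i+1}}(x,x)}{\mN_{V_i}(x,x)}.
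\]
Since $1-a\le\ln(1/a)$, the probability that $x\in\Lambda(v_i)$ is at most $\ln\mN_{V_i}(x,x)-\ln\mN_{V_{i+1}}(x,x)$. Summed over the $v_i$ that precede $x$, these terms telescope to at most $\ln\mN_V(x,x)\le\ln\tau$. The vertex $x$ also lies in its own loop, and it lies in no later one.
\end{proof}

\subsection{Local Exploration}

Fix the current tree $T$, and let $K=\lceil\sqrt n\rceil$. For $D\subseteq V\setminus T$, let $\hh_D(x)$ be the probability that a walk from $x$ reaches $T$ before $D$. This function is $1$ on $T$ and $0$ on $D$. Its other values are given by one solve on $V\setminus(T\cup D)$. Note that $\hh_\emptyset$ is identically $1$.

The \emph{$D$-avoiding walk} from $x$ is the random walk conditioned to reach $T$ before $D$, and stopped at $T$. It is a Markov chain with transition probabilities $\mP(x,y)\hh_D(y)/\hh_D(x)$.

\begin{lemma}\label{lem:explore}
Let $x\notin T$ with $\hh_D(x)>0$. Stop the $D$-avoiding walk from $x$ when it reaches $T$ or its $(K+1)$-th distinct vertex. Let $J\le K$ be the number of distinct vertices visited before that step. Given $\hh_D$, the procedure \textsc{Explore}$(D,x)$ samples $J$ and the loop erasure of the stopped walk in $\Ot(\Delta J^2)$ time.
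\end{lemma}

\begin{proof}
The procedure makes a forward pass and a backward pass.

\textbf{Forward pass.} Let $x_1=x$ and $U_i=\{x_1,\dots,x_i\}$. Call the part of the walk from its first visit to $x_i$ until it leaves $U_i$ the $i$-th \emph{piece}. The factors of $\hh_D$ telescope, so this piece ends with the arc $(z,y)$, where $z\in U_i$ and $y\notin U_i$, with probability
\begin{equation}\label{eq:forward}
\mN_{U_i}(x_i,z)\,\mP(z,y)\,\hh_D(y)/\hh_D(x_i).
\end{equation}
Sample this arc with one solve on $U_i$, and call it $(z_i,x_{i+1})$. Stop with $J=i$ if $x_{i+1}\in T$ or $i=K$.

A \emph{bridge} from $a$ to $z$ in $U$ is a walk from $a$ to $z$ inside $U$, drawn with probability proportional to its weight. Given the sampled arcs, the pieces without their last arcs are independent bridges, the $i$-th from $x_i$ to $z_i$ in $U_i$.

\textbf{Backward pass.} We reveal last exits in reverse order of time. Let $L$ be the set of vertices whose last exit is still unknown, initially $U_J$. For $i=J,\dots,1$, set $(z,s)=(z_i,x_{i+1})$ and repeat the following two steps.
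\begin{enumerate}
\item If $z\in L$, record $(z,s)$ as the last exit from $z$, and remove $z$ from $L$.
\item Put $U=U_i$ and $U'=U\setminus L$. The unrevealed part of the piece is a bridge from $x_i$ to $z$ in $U$, and $z\in U'$. This bridge avoids $L$ with probability $\mN_{U'}(x_i,z)/\mN_U(x_i,z)$. Its last visit to $L$ is at $z'\in U\cap L$, followed by $s'\in U'$, with probability
\begin{equation}\label{eq:backward}
\mN_U(x_i,z')\,\mP(z',s')\,\mN_{U'}(s',z)/\mN_U(x_i,z).
\end{equation}
Sample among these alternatives. If the bridge avoids $L$, go to the next value of $i$. Otherwise set $(z,s)=(z',s')$.
\end{enumerate}
Formula \eqref{eq:backward} comes from splitting the bridge at its last visit to $L$. The weights of the two parts multiply, so the part up to that visit is again a bridge, from $x_i$ to $z'$ in $U$. The part after it contains no vertex of $L$, and hence no last exit that remains to be recorded. So the pass records the last exit of every vertex of $U_J$ with the correct joint distribution. Following these exits from $x_1$ to $x_{J+1}$ gives the loop erasure.

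\textbf{Runtime.} Each execution of Step 2 either finishes a piece or leads to a removal from $L$, so there are at most $2J$ of them. Each needs the row $\mN_U(x_i,\cdot)$ and the column $\mN_{U'}(\cdot,z)$. The two passes therefore make $O(J)$ solves on sets of size at most $J$.
\end{proof}

\subsection{Algorithm and Proof for the Sampler}

We replace each walk of Wilson's algorithm by the following procedure. It keeps the part of the loop erasure that is already final in a list $D$, which we also treat as a set.

\paragraph{Procedure \textsc{Branch}$(v)$.}
Set $D=\emptyset$ and $x=v$. While $x\notin T$, perform the following \emph{round}.
\begin{enumerate}
\item Let $(w_0,\dots,w_j)$ be the path returned by \textsc{Explore}$(D,x)$.
\item If $w_j\in T$, append $w_0,\dots,w_{j-1}$ to $D$, set $x=w_j$, and end the round.
\item Otherwise, write $D_a=D\cup\{w_0,\dots,w_{a-1}\}$. Draw $\xi$ uniformly from $(0,1)$. By binary search, find the largest $i\in\{0,\dots,j\}$ with $\hh_{D_i}(w_j)\ge\xi\,\hh_D(w_j)$.
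\item Append $w_0,\dots,w_i$ to $D$, and compute $\hh_D$ for the new $D$. Draw the new $x$ with probability proportional to $\mP(w_i,x)\hh_D(x)$.
\end{enumerate}
Return the path $D$ followed by $x$.

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
\textbf{Correctness.} We couple \textsc{Branch}$(v)$ with a random walk from $v$ to $T$ so that the following holds at the start of each round. The list $D$ is a prefix of the walk's loop erasure. Moreover, given everything sampled so far, the part of the walk after its last visit to $D$ is a $D$-avoiding walk from $x$. This is true initially, when that part is the whole walk.

By Lemma~\ref{lem:explore}, Step 1 samples the loop erasure of an initial segment of that part. If $w_j\in T$, the segment is the whole remaining walk, and we are done. Otherwise, by the strong Markov property, the continuation is a $D$-avoiding walk from $w_j$. For $0\le a\le j$, it avoids $D_a$ with probability $\hh_{D_a}(w_j)/\hh_D(w_j)$, which is nonincreasing in $a$. So Step 3 samples the largest $i\le j$ such that the continuation avoids $D_i$.

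The continuation then visits $w_i$, at its time $0$ if $i=j$. It does not visit $w_0,\dots,w_{i-1}$, so their last exits are those found in Step 1. Hence $w_0,\dots,w_i$ are the next vertices of the full loop erasure.

Split the continuation at its last visit to $w_i$. The first part is any walk from $w_j$ to $w_i$ that avoids $D_i\cup T$. The second is any walk from $w_i$, stopped at $T$, that avoids $D_{i+1}$ after time $0$. Their weights multiply, so the second part is drawn with probability proportional to its own weight. Its first step therefore has the distribution in Step 4, and the rest of it is a $D_{i+1}$-avoiding walk. This restores the invariant. By Theorem~\ref{thm:wilson}, the final arborescence has the desired distribution.

\textbf{Runtime.} Consider one round in this coupling, and let $J$ be as in Lemma~\ref{lem:explore}. The loops at the vertices that this round appends to $D$ cover the time from the start of the round to the last visit to the last appended vertex. This interval includes every time at which the explored segment is outside $T$. Thus $J$ is at most the sum of $|\Lambda(w)|$ over the appended vertices $w$. Each vertex is appended once, so Lemma~\ref{lem:loops} gives
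\[
\E\sum_{\text{rounds}}J\le n(1+\ln\tau).
\]

A call to \textsc{Explore} costs $\Ot(\Delta J^2)\le\Ot(\Delta KJ)$, for an expected total of $\Ot(\Delta Kn)=\Ot(mK)$. The function $\hh_D$ that it needs is either constant or was computed in the previous round. Steps 3 and 4 make $O(\log n)$ solves, costing $\Ot(m)$, and they run only when $J=K$. So they run $\Ot(n/K)$ times in expectation. The expected time is $\Ot(mK+mn/K)=\Ot(m\sqrt n)$. Lemma~\ref{lem:precision} accounts for inexact solves.
\end{proof}

\begin{thebibliography}{DGGP19}
\small
\bibitem[AB51]{AB51} T.~van Aardenne-Ehrenfest and N.~G. de Bruijn. Circuits and trees in oriented linear graphs. \emph{Simon Stevin}, 28, 1951.
\bibitem[ALO+21]{ALO21} N.~Anari, K.~Liu, S.~Oveis Gharan, C.~Vinzant and T.-D. Vuong. Log-concave polynomials IV: approximate exchange, tight mixing times, and near-optimal sampling of forests. STOC 2021.
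\bibitem[Ana26]{Ana26} N.~Anari. Sampling directed Eulerian tours in $\Ot(m^{3/2})$ time. Preprint, 2026.
\bibitem[CGP+18]{CGP18} T.~Chu, Y.~Gao, R.~Peng, S.~Sachdeva, S.~Sawlani and J.~Wang. Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions. FOCS 2018.
\bibitem[CKK+18]{CKK18} M.~B. Cohen, J.~Kelner, R.~Kyng, J.~Peebles, R.~Peng, A.~B. Rao and A.~Sidford. Solving directed Laplacian systems in nearly-linear time through sparse LU factorizations. FOCS 2018.
\bibitem[CKP+16]{CKP16} M.~B. Cohen, J.~Kelner, J.~Peebles, R.~Peng, A.~Sidford and A.~Vladu. Faster algorithms for computing the stationary distribution, simulating random walks, and more. FOCS 2016.
\bibitem[CM05]{CM05} G.~Cormode and S.~Muthukrishnan. What's hot and what's not: tracking most frequent items dynamically. \emph{ACM Trans. Database Syst.}, 30, 2005.
\bibitem[CMN96]{CMN96} C.~J. Colbourn, W.~J. Myrvold and E.~Neufeld. Two algorithms for unranking arborescences. \emph{J. Algorithms}, 20, 1996.
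\bibitem[DGGP19]{DGGP19} D.~Durfee, Y.~Gao, G.~Goranci and R.~Peng. Fully dynamic spectral vertex sparsifiers and applications. STOC 2019.
\bibitem[DPPR17]{DPPR17} D.~Durfee, J.~Peebles, R.~Peng and A.~B. Rao. Determinant-preserving sparsification of SDDM matrices with applications to counting and sampling spanning trees. FOCS 2017.
\bibitem[GLP21]{GLP21} Y.~Gao, Y.~P. Liu and R.~Peng. Fully dynamic electrical flows: sparse maxflow faster than Goldberg-Rao. FOCS 2021. arXiv:2101.07233.
\bibitem[Gre96]{Gre96} K.~D. Gremban. \emph{Combinatorial preconditioners for sparse, symmetric, diagonally dominant linear systems}. PhD thesis, Carnegie Mellon University, 1996.
\bibitem[KM09]{KM09} J.~Kelner and A.~M\k{a}dry. Faster generation of random spanning trees. FOCS 2009.
\bibitem[Law87]{Law87} G.~F. Lawler. Loop-erased self-avoiding random walk and the Laplacian random walk. \emph{J. Phys. A}, 20, 1987.
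\bibitem[LBG16]{LBG16} P.~Lofgren, S.~Banerjee and A.~Goel. Personalized PageRank estimation and search: a bidirectional approach. WSDM 2016.
\bibitem[LL10]{LL10} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem[LPY25]{LPY25} Y.~P. Liu, R.~Peng and J.~Yang. Approximate spanning tree counting from uncorrelated edge sets. Preprint, 2025.
\bibitem[LS23]{LS23} L.~Li and S.~Sachdeva. A new approach to estimating effective resistances and counting spanning trees in expander graphs. SODA 2023.
\bibitem[LY26]{LY26} R.-H. Li and Y.~Yang. An $m+n^{3/2}$ algorithm for counting spanning trees by $\ell_1$-regularized resistance. arXiv:2609.03574, 2026.
\bibitem[Reu02]{Reu02} A.~Reusken. Approximation of the determinant of large sparse symmetric positive definite matrices. \emph{SIAM J. Matrix Anal. Appl.}, 23, 2002.
\bibitem[Sch18]{Sch18} A.~Schild. An almost-linear time algorithm for uniform random spanning tree generation. STOC 2018.
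\bibitem[Tut48]{Tut48} W.~T. Tutte. The dissection of equilateral triangles into equilateral triangles. \emph{Proc. Cambridge Philos. Soc.}, 44, 1948.
\bibitem[Wil96]{Wil96} D.~B. Wilson. Generating random spanning trees more quickly than the cover time. STOC 1996.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:degree}}\label{app:degree}

\begin{proof}
Let $\Delta=\lceil m/n\rceil+1$. Split the arcs leaving each vertex $u$ into the least possible number $g$ of groups of size at most $\Delta-1$. Replace $u$ by a chain $u=u^1,\dots,u^g$. The vertex $u^i$ receives the $i$-th group. If $i<g$, it also receives an arc to $u^{i+1}$ whose weight is the total weight of the later groups. Arcs that entered $u$ now enter $u^1$. This adds at most $n$ vertices and $n$ arcs, and it multiplies the hitting time by at most $m$.

Let every vertex of a graph choose an outgoing arc independently according to $\mP$. By Fact~\ref{fact:basic}(1), $\Gamma(V)$ is the probability that these choices are acyclic. Conditioning on that event gives an arborescence drawn in proportion to its weight.

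In the new graph, follow the choices along the chain of $u$ to the first original arc. The arcs obtained for different $u$ are independent and have the original distributions. Since $u^{i+1}$ can be entered only from $u^i$, they contain a cycle exactly when the choices in the new graph do. So $\Gamma(V)$ is unchanged, and this map takes a random arborescence of the new graph to a random arborescence of the original one.
\end{proof}

\subsection{Errors of the Solver}\label{app:precision}

Here ``polynomial'' means a fixed polynomial in $m\tau/\eps$ that does not depend on $\delta$. Both algorithms make polynomially many solves, so the probability that any solve fails is at most a polynomial times $\delta$. Before sampling from computed probabilities, we replace negative values by zero and normalize.

\begin{lemma}\label{lem:precision}
Let $\delta=(\eps/(m\tau))^c$ for a sufficiently large constant $c$.
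\begin{enumerate}
\item A run of \textsc{Count} can be coupled with a run that uses the same ordering and sets but exact solves in Steps 2 and 3. With probability at least $0.99$, all solves succeed, the two runs make the same choices, and their outputs differ by at most $\eps/10$.
\item The output of the sampler changes by at most $\eps$ in total variation distance, and its expected time remains $\Ot(m\sqrt n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, recall that \textsc{Locate} tolerates error $\theta/8$. The entries of each $\mN_A$ are at most $\tau$. Steps 2 to 4 divide only by $p_k\ge1/n^2$ and by $\mN_{S_k}(u_k,u_k)\ge1$, and they take logarithms only of the latter. So as long as the runs make the same choices, every reward, transition probability and recorded value has error at most a polynomial times $\delta$. There are at most $2nM$ steps of \textsc{Correct}, each with at most $n+1$ outcomes. Coupling these steps one at a time proves the claim.

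For the second item, we first bound the denominators in the exact run from below. Fix $\eta\in(0,1)$. Consider one walk of Wilson's algorithm, a time $s$ before it ends, and a prefix $D$ of the loop erasure of its first $s$ steps. Call $(s,D)$ \emph{rare} if the walk avoids $D$ after time $s$, although the conditional probability of this, given the first $s$ steps, is less than $\eta$. There are at most $n$ walks, each of expected length at most $\tau$, and at most $n+1$ prefixes at each time. So a rare pair exists with probability at most $2n^2\tau\eta$.

The denominator $\hh_D(x_i)$ in \eqref{eq:forward} is such a conditional probability, for an avoidance that does occur. So is $\hh_D(w_j)$ in Step 3 of \textsc{Branch}. So is the normalizing sum in Step 4, with $s$ the time of the last visit to $w_i$. If no pair is rare, all three are at least $\eta$.

The remaining denominators are the values $\mN_{U_i}(x_i,z)$ of the backward pass, where $z$ is visited in the $i$-th piece. The expected number of visits to $z$ in that piece is $\mN_{U_i}(x_i,z)\hh_D(z)/\hh_D(x_i)$. If $\hh_D(x_i)\ge\eta$, the piece therefore visits some $z$ with $\mN_{U_i}(x_i,z)<\eta^2$ with probability at most $n\eta$. Every round makes at least one vertex final, so there are at most $n$ rounds and $n^2$ pieces. Thus all denominators are at least $\eta^2$, except with probability $(2n^2\tau+n^3)\eta$.

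Choose $\eta$ inverse polynomial so that this probability is at most $\eps/(2n)$. On the remaining event, each probability or threshold used in a random choice has error at most a polynomial times $\delta$. The binary search returns the exact answer unless $\xi$ is within that error of one of its at most $n+1$ thresholds. There are polynomially many choices. So for large $c$, the exact and inexact runs can be coupled to agree with probability at least $1-\eps/n$.

If the inexact run meets a zero denominator or fails to produce valid paths, it stops and returns a fixed arborescence. Every run has at most $n$ rounds and so takes $\Ot(n(m+\Delta K^2))=\Ot(nm)$ time. The runs that disagree therefore add only $\Ot(m)$ to the expected time.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:apps}}

\begin{proof}
Consider a connected Eulerian multigraph with $m$ arcs. The stationary distribution of the walk on arcs is uniform, so the expected time between traversals of a given arc $(a,b)$ is $m$. Hence the expected time to go from $b$ to $a$ is at most $m$. Applying this along a directed path from $r$ to any vertex shows that $\tau=nm$ is a valid bound.

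By the BEST theorem \cite{AB51}, the Eulerian circuits that start with a fixed arc leaving $r$ correspond bijectively to the following data: an arborescence, and an ordering of the remaining outgoing arcs at each vertex. The circuit leaves each vertex in the given order and uses the tree arc last. So there are $Z(G)\prod_v(d_v-1)!$ circuits, where the product includes $r$ and $d_v$ is the original out-degree. A uniform arborescence and uniform orderings give a uniform circuit in $\Ot(m)$ further time. The first item follows from Theorems~\ref{thm:count} and~\ref{thm:sample}.

For the second item we use Gremban's double cover \cite{Gre96}. Write $\mM=\operatorname{diag}(\mM)(\mI-\mQ)$, and split $\mQ=\mQ^+-\mQ^-$ into its positive and negative parts. The matrices
\[
|\mQ|=\mQ^++\mQ^-\qquad\text{and}\qquad\widehat\mQ=\begin{pmatrix}\mQ^+&\mQ^-\\\mQ^-&\mQ^+\end{pmatrix}
\]
are nonnegative and have row sums at most $1-1/\tau$. Send the missing probability in each row to a root. This gives two graphs with $O(m)$ arcs and hitting time at most $\tau$. The matrix $\widehat\mQ$ acts as $|\mQ|$ on vectors of the form $(\zz,\zz)$, and as $\mQ$ on vectors of the form $(\zz,-\zz)$. Therefore
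\[
\det(\mI-\mQ)=\det(\mI-\widehat\mQ)/\det(\mI-|\mQ|).
\]
Apply Theorem~\ref{thm:count} with error $\eps/2$ to both determinants on the right, and multiply by $\prod_i\mM_{ii}$.
\end{proof}

\section{Table of Variables}

\begin{center}
\begin{tabular}{|l|l|}\hline
\textbf{Variable}&\textbf{Definition}\\\hline
$\tau$, $\Delta$&Bounds on the hitting time of $r$ and on the out-degrees\\\hline
$\mN_A$, $\Gamma(A)$&Inverse and determinant of $\mI-\mP_A$\\\hline
$u_k$, $A_k$&The $k$-th vertex in random order, and the non-terminals for it\\\hline
$\theta$&Threshold of the \textsc{Locator}, $\frac13(\eps^2/n)^{1/3}$\\\hline
$S_k$, $y_k$&Local set for the $k$-th pivot, and its relative correction\\\hline
$\rrho$, $\bb$&Reward per visit, and expected total reward\\\hline
$M$&Number of sampled corrections, $\Ot(n^{4/3}\eps^{-2/3})$\\\hline
$K$&Exploration budget of one round, $\lceil\sqrt n\rceil$\\\hline
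$\hh_D$&Probability of reaching the current tree before $D$\\\hline
$\Lambda(v)$&Vertex set of the loop erased at $v$\\\hline
\end{tabular}
\end{center}

\end{document}
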